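\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\Ent}{Ent}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Gap probabilities]{Gap probabilities for the cardinal sine with non-Gaussian coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exponential rate of the probability that a cardinal sine series with i.i.d.\ real coefficients has no zero in a long interval, for a wide class of coefficient laws. For heavy tails, the rate is the least specific entropy of a stationary entire function of exponential type $\pi$ that does not change sign. For light tails, it is the value of a nonlocal variational problem involving the Hilbert transform. We show that the entropy formula can fail for bounded coefficients, and that the rate is a discontinuous function of the law.
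\end{abstract}

\maketitle

\section{Introduction}

The real zeros of the random series
\[
 f(z)=\sum_{n\in\Z}a_n\sinc(z-n)=\frac{\sin\pi z}{\pi}\sum_{n\in\Z}\frac{(-1)^na_n}{z-n},
\]
where the $a_n$ are independent real random variables with a common law $\mu$, form a point process that is invariant under integer shifts. The series converges almost surely to an entire function exactly when $\E|a_0|<\infty$, as one sees from the three series theorem and summation by parts. We assume this throughout. Our subject is the gap probability
\[
 G(r)=\P\big(f\text{ has no zero in }(-r,r)\big).
\]
Antezana, Buckley, Marzo and Olsen \cite{ABMO} took Gaussian coefficients as a model case and proved that $-\log G(r)\asymp r$. Here we find the asymptotics of $\log G(r)$ for general coefficients.

Call $\mu$ \emph{light-tailed} if $\E e^{\lambda|a_0|}<\infty$ for some $\lambda>0$, and \emph{heavy-tailed} otherwise. Call $\mu$ \emph{regular} if the following two conditions hold.
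\begin{itemize}
\item[(R1)] It has a bounded density $p$ which is continuous and positive on an interval $(\alpha,\beta)$ with $-\infty\le\alpha<0<\beta\le\infty$, vanishes outside it, and is monotone near $\alpha$ and near $\beta$.
\item[(R2)] If $\mu$ is light-tailed, then near each infinite endpoint $-\log p$ lies between two positive multiples of a convex function.
\end{itemize}
Finite Gaussian mixtures, centred uniform laws, and Student and stable laws with finite mean are regular. The density may have any number of modes.

\begin{theorem}\label{main}
For every regular law $\mu$ there is a constant $\theta(\mu)\in(0,\infty)$ such that
\[
 G(r)=e^{-2\theta(\mu)r+o(r)},\qquad r\to\infty .
\]
\end{theorem}

To identify the constant, put
\[
 P_+(r)=\P\big(f>0\text{ on }(-r,r)\big),\qquad
 \theta_+(\mu)=\lim_{r\to\infty}\frac{-\log P_+(r)}{2r}.
\]
We shall prove that this limit exists. Then $\theta(\mu)$ is the smaller of the values of $\theta_+$ for the laws of $a_0$ and $-a_0$.

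Let $\mathcal S$ be the set of laws $Q$ of random entire functions $g$, real on $\R$, such that $Q$ is invariant under integer shifts and
\[
 \sup_{z\in\C}\E_Q\log^+\big(e^{-\pi|\Im z|}|g(z)|\big)<\infty .
\]
Write $Q_N$ for the law of $(g(1),\dots,g(N))$ and $D$ for relative entropy, and set
\begin{align*}
 \Ent_\mu(Q)&=\sup_{N\ge1}\frac1N D(Q_N|\mu^{\otimes N}),\\
 h_\mu(t)&=\inf\{\Ent_\mu(Q):Q\in\mathcal S,\ g\ge t\text{ on }\R\ \ Q\text{-a.s.}\}.
\end{align*}

\begin{theorem}\label{heavy}
Let $\mu$ be any heavy-tailed law with finite mean. Then
\[
 \lim_{r\to\infty}\frac{-1}{2r}\log\P\big(f>t\text{ on }(-r,r)\big)=h_\mu(t)
\]
wherever the nondecreasing function $h_\mu$ is right continuous, and so for all but countably many $t$. If $\mu$ is also regular, then $\theta_+(\mu)=h_\mu(0)$.
\end{theorem}

For light tails one has to follow the amplitude of $f$ at its top frequency $\pi$. Given $w=u+iv\in\C$, $\eps>0$ and an even $N$, let $E_N(w,\eps)$ be the set of $a\in\R^N$ for which the numbers $e_n=(-1)^na_n-u$ satisfy
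\begin{gather}
 |e_1+\dots+e_k|\le\eps N\qquad(1\le k\le N),\label{cell1}\\
 u\cos\pi x+v\sin\pi x+\frac{\sin\pi x}{\pi}\sum_{n=1}^N\frac{e_n}{x-n}\ge-\eps
 \qquad(\eps N\le x\le N-\eps N).\label{cell2}
\end{gather}
The function in \eqref{cell2} is a pure wave whose samples at $1,\dots,N$ have been replaced by $a_1,\dots,a_N$. Define
\begin{gather*}
 L(w)=\lim_{\eps\to0}\limsup_{N\to\infty}\frac{-1}{N}\log\mu^{\otimes N}\big(E_N(w,\eps)\big),\\
 \Lambda(\lambda)=\tfrac12\log\big(\E e^{\lambda a_0}\,\E e^{-\lambda a_0}\big),\qquad
 I(u)=\sup_{\lambda\in\R}\big(\lambda u-\Lambda(\lambda)\big).
\end{gather*}
The function $I$ is even and convex, and $I(0)=0$. It vanishes identically when $\mu$ is heavy-tailed. Let $Hu(s)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{u(t)}{s-t}\,dt$ be the Hilbert transform.

\begin{theorem}\label{light}
If $\mu$ is regular and light-tailed, then
\begin{equation}\label{formula}
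 2\theta_+(\mu)=\inf_{u}\Big\{\int_{-1}^1L\big(u(s)+iHu(s)\big)\,ds+\int_{|s|>1}I\big(u(s)\big)\,ds\Big\},
\end{equation}
where the infimum is over real $u\in C_c^\infty(\R)$.
\end{theorem}

One might expect \eqref{formula} to reduce to the entropy formula. It does not.

\begin{theorem}\label{example}
There is a regular law $\mu$, with a smooth compactly supported density, for which $\theta(\mu)>h_\mu(0)$. Moreover, arbitrarily close to $\mu$ in total variation there are regular laws $\mu'$ that have all moments finite, coincide with $\mu$ on $[0,\infty)$, and satisfy $\theta(\mu')=\theta_+(\mu')=h_\mu(0)$.
\end{theorem}

\begin{remark}
If $f>0$ on $(-r,r)$, then $a_n=f(n)>0$ for $|n|<r$. Nevertheless, by Theorem \ref{example}, $\theta_+$ depends on how $\mu$ distributes its mass on the negative axis. The coefficients outside the interval add to $f$ a slowly varying multiple of $\sin\pi x$. With heavy tails they can produce any such term at no exponential cost, while with light tails the cost is the second integral in \eqref{formula}.
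\end{remark}

\begin{remark}
We do not know whether $\theta(\mu)$ exists for every law with finite mean. In particular, light-tailed laws with atoms or with disconnected support are not covered.
\end{remark}

The estimate in \cite{ABMO} was motivated by the hole theorem of Sodin and Tsirelson \cite{ST}, and it led to a spectral theory of gap probabilities for stationary Gaussian processes \cite{FF,FFN,FFMui}. Slepian \cite{Sl} had conjectured that an exponent exists for a wide class of these processes. Feldheim, Feldheim and Mukherjee \cite{FFM} proved this, and their theorem contains the centred Gaussian case of Theorem \ref{main}. Their proof rests on Gaussian inequalities and on the independence of different spectral bands, neither of which is available here. For non-Gaussian coefficients, the closest work we know is that of Aurzada, Mukherjee and Zeitouni \cite{AMZ}, who obtain the exponent of a moving average of finite order from a transfer operator; see also \cite{KK}. The cardinal sine is not even absolutely summable, because its Fourier transform jumps at $\pm\pi$. Entropy formulas for stationary processes go back to Donsker and Varadhan \cite{DV}, and Bryc and Dembo \cite{BD} observed that the corresponding Gaussian large deviation principle may fail for discontinuous spectral densities.

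We borrow three devices from \cite{ABMO}: summation by parts, a volume bound, and a contour integral over a rectangle. The proof of Theorem \ref{light} adapts the cut-off and blow-up methods of the calculus of variations \cite{FM}. The proof of Theorem \ref{example} uses the idea, due to Szeg\H{o} and Helson, that finitely valued sequences with a spectral gap are periodic; see \cite{BSW}.

Below, $z=x+iy$, and $c,C$ are positive constants that may change from line to line. Since $P_+$ is monotone, we may take $r$ to be an integer.

\section{Proof of Theorem \ref{main}}

The existence of $\theta(\mu)$ follows from Theorems \ref{heavy} and \ref{light}, applied to $f$ and $-f$. Here we show that $0<\theta(\mu)<\infty$, by means of estimates that are needed again later.

\subsection{Upper bound}
In the absence of zeros, the $a_n$ with $|n|<r$ have one sign. Both signs have positive probability, so $G(r)\le Ce^{-cr}$.

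\subsection{Lower bound}
We keep the coefficients with $|n|\le r$ near a positive constant and make the contribution of the others small.

\subsubsection{The middle terms}
Summation by parts shows that
\begin{equation}\label{parts}
 \sup_{x\in\R}\Big|\sum_n\xi_n\sinc(x-n)\Big|\le C\sup_{k\le l}\Big|\sum_{n=k}^l(-1)^n\xi_n\Big|.
\end{equation}
Also, if $x$ lies in an interval $\Delta$, at distance $d$ from its ends, then
\begin{equation}\label{one}
 \sum_{n\in\Delta}\sinc(x-n)=1+O(1/d),
\end{equation}
because the full sum is $1$ and its tails alternate.

For regular $\mu$, fix $\kappa$ with $0<2\kappa<\beta$, and a small $\eta_0\in(0,\kappa)$. Let $\Xi$ be the set of vectors $(\xi_n)_{n\in\Delta}$ such that $(-1)^n\xi_n\in(0,\eta_0)$ when $\sum_{m<n}(-1)^m\xi_m\le0$, and $(-1)^n\xi_n\in(-\eta_0,0)$ otherwise. Its volume is $\eta_0^{\#(\Delta\cap\Z)}$, and on $\Xi$ all these partial sums lie in $(-\eta_0,\eta_0)$. If $\eta_0$ is small enough, \eqref{parts} and \eqref{one} give
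\begin{equation}\label{noise}
 \sum_{n\in\Delta}(\kappa+\xi_n)\sinc(x-n)\ge\kappa/2\qquad(\xi\in\Xi)
\end{equation}
for all $x\in\Delta$ at distance at least $C$ from the ends. With $\Delta=[-r,r]$, the coefficients have this form with probability at least $e^{-Cr}$.

\subsubsection{The tail}
The case $u=0$ of the next lemma now yields $P_+(r/2)\ge e^{-Cr}$, which completes the proof that $0<\theta(\mu)<\infty$.

\begin{lemma}\label{tail}
Let $\mu$ be any law with finite mean. Let $u\in C_c(\R)$, $0<\sigma<1$ and $\eta>0$. Then
\[
 \sup_{|x|\le\sigma r}\Big|\sum_{|n|>r}\frac{(-1)^na_n-u(n/r)}{x-n}\Big|\le\eta
\]
with probability at least $\exp\big(-r\int_{|s|>1}I(u(s))\,ds-o(r)\big)$.
\end{lemma}

\begin{proof}
Assume that the integral is finite, and let $u$ vanish outside $[-S,S]$, where $S\ge2$. Split $\{1\le|s|\le S\}$ into finitely many intervals on which $u$ oscillates by at most $\eps$. On each, pick a value $u_i$ of $u$ such that $I(u_i)$ is at most the mean of $I(u)$ there. Cram\'er's theorem on $\R$ needs no moment assumption \cite[Theorem 2.2.3]{DZ}. Applied to the differences $a_{2n}-a_{2n-1}$, it gives an even $N$, and then an $A$, such that for every $i$
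\[
 \P\Big(\Big|\sum_{n=1}^N\big((-1)^na_n-u_i\big)\Big|\le\eps N,\ \max_{1\le n\le N}|a_n|\le A\Big)\ge e^{-N(I(u_i)+\eps)}.
\]
Cover $r<|n|\le Sr$ by consecutive blocks of length $N$, and impose the appropriate event on each. These blocks then contribute at most $C_{\sigma,S}\,\eps+o(1)$ to the sum. The remaining terms are independent of them. Their sum tends to zero uniformly, almost surely, since $\sum(-1)^na_n/n$ converges and $n/(x-n)$ has bounded variation in $n$. Now let $\eps\to0$.
\end{proof}

\section{Proof of Theorem \ref{heavy}}

Since $f-t$ is the series with coefficients $a_n-t$, the first assertion follows from
\begin{equation}\label{sandwich}
 h_\mu(0)\le\liminf_{r\to\infty}\frac{-\log P_+(r)}{2r}\le\limsup_{r\to\infty}\frac{-\log P_+(r)}{2r}\le h_\mu(t)\qquad(t>0).
\end{equation}
We use the following standard facts. Relative entropy is jointly convex and weakly lower semicontinuous. It is superadditive over disjoint sets of coordinates when its second argument is a product measure. Finally,
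\begin{equation}\label{ent}
 \int\phi\,dQ\le D(Q|P)+\log\int e^\phi\,dP,\qquad Q(A)\log\frac1{P(A)}\le D(Q|P)+\log2 .
\end{equation}

\subsection{Upper bound}
Let $\P_r$ be $\P$ conditioned on $f>0$ in $(-r,r)$, and let $X$ be an independent uniform integer in $(-r,r)$. The first inequality in \eqref{sandwich} is a consequence of the next lemma.

\begin{lemma}\label{limit}
Let $\mu$ be any law with finite mean. Suppose that $-\frac1{2r}\log P_+(r)\to K<\infty$ along a sequence. Along a subsequence, the law of $f(X+\cdot)$ under $\P_r$ converges weakly, for the topology of locally uniform convergence, to some $Q\in\mathcal S$. Moreover, $g\ge0$ on $\R$ $Q$-almost surely, and $\Ent_\mu(Q)\le K$.
\end{lemma}

The difficulty is that under $\P_r$ some coefficients may be exponentially large in $r$. We collect the large ones into a rational function of low degree, and use positivity to show that this function is moderate at most places.

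\begin{proof}
\emph{Step 1: distant coefficients.} Put $B=e^{\sqrt r}$. The expected number of indices $n\ne0$ with $|a_n|>B|n|$ is at most $C/B$. Hence there are more than $r^{2/3}$ of them with probability at most $(C/B)^{r^{2/3}}$.

For $|n|>4r$, let $Y_n=(-1)^na_n\mathbf 1_{\{|a_n|\le B|n|\}}/n$. Then $|Y_n|\le B$ and $\sum\E Y_n^2\le CB$, and the partial sums of $\E Y_n$ on either side are bounded by $\E|a_0|$. It follows that $\E\exp(\pm B^{-1}\sum(Y_n-\E Y_n))\le C$. By Doob's inequality, the partial sums of the $Y_n$ are at most $Br^2$ in modulus, except with probability $Ce^{-r^2}$. In that case summation by parts bounds $\sum Y_n\,n/(z-n)$ by $CBr^2$ on $|z|\le3r$. On $|z|\le2r$, this function is therefore within $1$ of a Taylor polynomial of degree $O(\sqrt r)$. Both exceptional events have $\P_r$-probability $o(1)$, and we discard them.

For $M\ge1$, let $f_M$ be the sum of the terms of $f$ with $|n|\le4r$ and $|a_n|\le M$. Let $k_M$ be the number of $|n|\le4r$ with $|a_n|>M$. We have shown that
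\begin{equation}\label{split}
 \Big|\frac{f(z)-f_M(z)}{\sin\pi z}-R(z)\Big|\le1\qquad(|z|\le2r),
\end{equation}
where $R$ is a real rational function of degree $d\le k_M+Cr^{2/3}$.

\emph{Step 2: a local bound.} Fix $\rho\ge1$, and let $B_X$ be the closed disc of radius $2\rho$ about $X$. For all but $C\rho(d+1)+Cr/M^2$ values of $X$ the following hold:
\begin{itemize}
\item[(a)] $|f_M(X\pm\frac12)|\le M^2$;
\item[(b)] $R$ has no pole in $B_X$, and neither of $R\pm(M^2+2)$ changes sign on $B_X\cap\R$;
\item[(c)] the mean of $\big|\log|R(z)|-\log|R(x)|\big|$ over $B_X$ is at most $1$, unless $R\equiv0$.
\end{itemize}
For (a), use $\sum_Xf_M(X+\frac12)^2=\sum_nf_M(n)^2\le9rM^2$. For (b), count zeros and poles. For (c), note that
\[
 \int_\R\big|\log|x+iy-\zeta|-\log|x-\zeta|\big|\,dx\le\pi|y|\qquad(\zeta\in\C),
\]
so that the means in question add up to at most $C\rho d$.

Take such an $X$. By positivity, $f/\sin\pi z$ has opposite signs at $X-\frac12$ and $X+\frac12$. At both points it is within $M^2+1$ of $R$. By (b), this forces $|R|\le M^2+2$ on $B_X\cap\R$. By (c) and the subharmonicity of $\log|R|$, we get $|R(X+z)|\le CM^2$ for $|z|\le\rho$.

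Next, every cardinal series $\phi$ with coefficients bounded by $M$ satisfies
\begin{equation}\label{bounded}
 \big|\phi(X+z)-\phi(X+\tfrac12)\sin\pi z\big|\le CM(1+|z|)e^{\pi|y|}.
\end{equation}
Indeed, the term of index $X+n$ contributes $O(Me^{\pi|y|})$, and for $|n|>2|z|+2$ it contributes $O(Me^{\pi|y|}(1+|z|)/n^2)$. Write $S_\rho(g)=\sup_{|z|\le\rho}e^{-\pi|y|}|g(z)|$. Applying \eqref{bounded} to $f_M$ and using \eqref{split}, we conclude that
\begin{equation}\label{tight}
 \P_r\big(S_\rho(f(X+\cdot))>C\rho M^2\big)\le C\rho\,\frac{\E_rk_M}{r}+\frac C{M^2}+o(1).
\end{equation}

\emph{Step 3: the limit.} We have $D(\P_r|\P)=-\log P_+(r)\le Cr$. So \eqref{ent} gives
\[
 \E_r\sum_{|n|\le4r}\log(1+|a_n|)\le Cr.
\]
Along a subsequence, then, $\E_rk_{e^j}/r\to\tau_j$ for all $j\ge1$, with $\sum\tau_j<\infty$. By \eqref{tight} and Montel's theorem, the laws of $f(X+\cdot)$ are tight. A limit $Q$ is shift invariant, is carried by functions that are nonnegative on $\R$, and satisfies
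\[
 \E_Q\log^+S_\rho(g)\le C+\log\rho+2\sum_j\min(1,C\rho\tau_j)=o(\rho).
\]
Thus $\E_Q\log^+|e^{i\pi z}g(z)|$ is a continuous, subharmonic, $1$-periodic function that is $o(y)$ as $y\to+\infty$. By the maximum principle it is bounded for $y\ge0$. Since $g$ is real, $Q\in\mathcal S$.

Finally, sort the values of $X$ by their residue modulo $N$. Superadditivity and convexity bound the relative entropy of $(a_{X+1},\dots,a_{X+N})$ by $N D(\P_r|\P)/(2r-1)$. Lower semicontinuity gives $\Ent_\mu(Q)\le K$.
\end{proof}

\subsection{Lower bound}
Let $Q\in\mathcal S$ have finite entropy, with $g\ge t>0$ on $\R$. The scheme is to let the coefficients with $|n|\le r$ imitate the samples of $g$, and to let the others supply the missing part of $g$.

\subsubsection{The middle terms}
Put $\psi(z)=\log^+|e^{i\pi z}g(z)|$. Its expectation is bounded for $y\ge0$. So, almost surely,
\[
 \int_\R\frac{\psi(x)}{1+x^2}\,dx<\infty,\qquad\liminf_{T\to\infty}\frac1T\int_0^\pi\psi(Te^{i\vartheta})\,d\vartheta=0 .
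\]
The Poisson formula for half-discs now shows that $\psi$ is majorized in the upper half-plane by the Poisson integral of its boundary values. In the cone $|x-\frac12|\le2y$, this integral is at most a constant times the Hardy--Littlewood maximal function of $\psi$ at $\frac12$. The latter is almost surely finite, by the ergodic theorem.

Let $\Gamma$ be the boundary of the rectangle with vertices $\pm(r+\frac12)\pm ir$. It is covered by two integer translates of the cone and their reflections, and $|\sin\pi z|\ge ce^{\pi|y|}$ on it. Hence, given $\eta>0$, there is an $A$ independent of $r$ such that $|g/\sin\pi z|\le A$ on $\Gamma$ with $Q$-probability at least $1-\eta$. The residue theorem gives, for $|x|<r$,
\[
 g(x)=\sum_{|n|\le r}g(n)\sinc(x-n)+\phi(x/r)\sin\pi x,\qquad
 \phi(s)=\frac1{2\pi i}\oint_\Gamma\frac{g(z)\,dz}{(z-rs)\sin\pi z}.
\]
Fix $\sigma<1$. On the event above, the real function $\phi$ and its derivative are bounded by $C_\sigma A$ on $[-\sigma,\sigma]$. So $\phi$ lies in a fixed compact subset of $C[-\sigma,\sigma]$.

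The functions $Hu$ with $u\in C_c(\{|s|>1\})$ are dense in $C[-\sigma,\sigma]$, since a measure that annihilates them has all its moments equal to zero. Choose finitely many of them, $Hu_1,\dots,Hu_m$, that approximate the compact set to within $t/2$. Consider the event that, for some $i$,
\begin{equation}\label{imitate}
 \sum_{|n|\le r}a_n\sinc(x-n)+Hu_i(x/r)\sin\pi x\ge t/2\qquad(|x|\le\sigma r).
\end{equation}
For $a_n=g(n)$ it has $Q$-probability at least $1-\eta$. By \eqref{ent}, there is an $i$ for which \eqref{imitate} has $\P$-probability at least $c\exp\big(-2r\Ent_\mu(Q)/(1-\eta)\big)$.

\subsubsection{The tail}
Since $I\equiv0$, Lemma \ref{tail} shows that with probability $e^{-o(r)}$ the sum of the terms of $f$ with $|n|>r$ is within $t/4$ of $Hu_i(x/r)\sin\pi x$ for $|x|\le\sigma r$. This event is independent of \eqref{imitate}, and together they make $f$ positive on $[-\sigma r,\sigma r]$. Letting $\eta\to0$ and $\sigma\to1$ proves \eqref{sandwich}.

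\subsection{Regular laws}
From now on, $\omega(\delta)$ denotes quantities that depend only on $\mu$ and $\delta$ and tend to $0$ with $\delta$.

\begin{lemma}\label{density}
Let $\mu$ be regular.
\begin{itemize}
\item[(i)] $p((1-\delta)t+\delta b)\ge e^{-\omega(\delta)}p(t)$ for all $t\in(\alpha,\beta)$ and $b\in[0,2\kappa]$.
\item[(ii)] For $0<\chi<1$, the density of $\chi a_0+(1-\chi)a_1$ is at most $Cp/(\chi(1-\chi))$.
\end{itemize}
\end{lemma}

\begin{proof}
By (R1), there is a compact interval $J\supset[0,2\kappa]$ on whose interior $\log p$ is uniformly continuous, and beyond whose ends $p$ does not increase as one moves outwards. (If $p$ increases towards $\alpha$ or $\beta$, that point is finite and we take it as an end of $J$.) The map in (i) moves points of $J$ by $O(\delta)$ within $J$. It moves other points towards $J$, and at most $O(\delta)$ into it. This proves (i).

Since $p$ is bounded, we also have $p(\chi s+(1-\chi)t)\ge c\min(p(s),p(t))$. Hence
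\[
 p(s)p(t)\le Cp\big(\chi s+(1-\chi)t\big)\big(p(s)+p(t)\big).
\]
Integrating along the lines $\chi s+(1-\chi)t=\mathrm{const}$ gives (ii).
\end{proof}

By (i), the law of $(1-\delta)a_0+\delta\kappa$ is at most $e^{\omega(\delta)}\mu$. So replacing $g$ by $(1-\delta)g+\delta\kappa$ raises $\Ent_\mu$ by at most $\omega(\delta)$. Therefore $h_\mu(\delta\kappa)\le h_\mu(0)+\omega(\delta)$, and $h_\mu$ is right continuous at $0$. This finishes the proof of Theorem \ref{heavy}.

\section{Proof of Theorem \ref{light}}

In this section $\mu$ is regular and light-tailed, and $\mathcal J$ is the infimum in \eqref{formula}. We abbreviate $\mu^{\otimes N}(E_N(w,\eps))$ to $\P(E_N(w,\eps))$.

\subsection{The local cost}
Both bounds rest on the following lemma. It joins blocks that are nearly positive into a long stretch that is strictly positive. The main point is that the errors do not accumulate, although $\sum1/|x-n|$ diverges.

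\begin{lemma}\label{glue}
Let $\delta$ be small, let $\eps=\delta^4$, and let $N\ge N_0(\delta)$ be even. There is an even $N'\in[(1-4\delta)N,N]$ with the following property. Let $\Delta$ be a bounded interval, and let $w=u+iv:\R\to\C$ satisfy $|u'|\le\eps/N$. For each $j$ such that $\Delta_j=(jN',jN'+N]$ meets $\Delta$, let $w_j\in\C$ satisfy $|w-w_j|\le\eps$ on $\Delta_j$. Then, with probability at least
\[
 e^{-\omega(\delta)(|\Delta|+N)}\prod_j\P\big(E_N(w_j,\eps)\big),
\]
the numbers $e_n=(-1)^na_n-(1-\delta)u(n)$, $n\in\Delta$, have partial sums bounded by $N$, and
\begin{equation}\label{glued}
 (1-\delta)\big(u(x)\cos\pi x+v(x)\sin\pi x\big)+\frac{\sin\pi x}{\pi}\sum_{n\in\Delta}\frac{e_n}{x-n}\ge\frac{\delta\kappa}2
\end{equation}
for all $x\in\Delta$ at distance more than $2N$ from the ends.
\end{lemma}

\begin{proof}
\emph{Construction.} Let $M$ be an even integer nearest to $\delta N$, and put $N'=N-3M$. Let $\chi$ vanish outside $[M,N-M]$, equal $1$ on $[2M,N-2M]$, and equal $3t^2-2t^3$ at $M+Mt$ and at $N-M-Mt$ for $0\le t\le1$. The translates $\chi_j=\chi(\cdot-jN')$ form a partition of unity.

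For each $j$ take a vector $(a^j_n)_{n\in\Delta_j}$ in the translate of $E_N(w_j,\eps)$. Write $u_j=\Re w_j$ and $e^j_n=(-1)^na^j_n-u_j$, and let $g_j$ be the corresponding translate of the function in \eqref{cell2}. For $n\in\Delta$ put
\[
 \tilde a_n=\sum_j\chi_j(n)a_n^j,\qquad
 \tilde e_n=(-1)^n\tilde a_n-u(n)=\sum_j\chi_j(n)e^j_n+d(n).
\]
Here $d=\sum_j\chi_j\,(u_j-u)$ satisfies $|d|\le\eps$ and $|d'|\le C\eps/M$ on $\Delta$. By \eqref{cell1}, the sum of the $\tilde e_n$ over any interval of length at most $N$ is $O(\eps N)$.

We now cancel these sums. Take a smooth $k\ge0$, supported in $[1,N]$, with $\sum_nk(n)=1$ and $|k^{(i)}|\le CN^{-1-i}$ for $i\le2$. Define
\[
 b(t)=\sum_{m\in\Delta}k(t-m)\tilde e_m,\qquad e^*_n=\tilde e_n-b(n).
\]
Summation by parts gives $|b|\le C\eps$ and $|b'|\le C\eps/N$. Moreover, for $l\in\Delta$,
\begin{equation}\label{cancel}
 \sum_{n\in\Delta,\,n\le l}e^*_n=\sum_{m\in\Delta,\,m\le l}\tilde e_m\sum_{i>l-m}k(i)=O(\eps N),
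\end{equation}
because the inner sum is monotone in $m$ and vanishes for $m\le l-N$. Our coefficients are
\begin{equation}\label{map}
 a_n=(1-\delta)\big(\tilde a_n-(-1)^nb(n)\big)+\delta\kappa .
\end{equation}
For them $e_n=(1-\delta)e_n^*+(-1)^n\delta\kappa$, so the partial sums are bounded by $N$.

\emph{Positivity.} Let $x\notin\Z$ be as in the statement, and consider
\[
 g^*(x)=u(x)\cos\pi x+v(x)\sin\pi x+\frac{\sin\pi x}\pi\sum_{n\in\Delta}\frac{e_n^*}{x-n}.
\]
By \eqref{cancel}, the terms with $|n-x|>2N$ contribute $O(\eps)$. In the other terms, write $e^*_n=\sum_j\chi_j(n)e_n^j+(d-b)(n)$. The quantity $\sin\pi x\sum_{|n-x|\le2N}(x-n)^{-1}$ is bounded, so $d-b$ contributes $O(\eps+N\eps/M)=O(\delta^3)$.

Only boundedly many $j$ occur in the rest. The function $t\mapsto(\chi_j(t)-\chi_j(x))/(x-t)$ is $O(1/M)$, and its Lipschitz constant is $O(1/M^2)$. By \eqref{cell1} and summation by parts, replacing $\chi_j(n)$ by $\chi_j(x)$ therefore causes an error $O(\eps N^2/M^2)=O(\delta^2)$. If $\chi_j(x)\ne0$, then all of $\Delta_j$ is within $2N$ of $x$, and $g_j(x)\ge-\eps$. Altogether,
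\[
 g^*(x)=\sum_j\chi_j(x)g_j(x)+O(\delta^2)\ge-C\delta^2 .
\]
The left side of \eqref{glued} equals $(1-\delta)g^*(x)+\delta\kappa\sum_{n\in\Delta}\sinc(x-n)$. So \eqref{glued} follows from \eqref{one}.

\emph{Probability.} Let $\mathcal A$ be the set of all vectors $\tilde a$ obtained in this way. If the $a^j_n$ are sampled independently from $\mu$, then $\tilde a\in\mathcal A$ with probability at least $\prod_j\P(E_N(w_j,\eps))$. The $\tilde a_n$ are then independent, and Lemma \ref{density}(ii) bounds their densities. The sum of $-\log(\chi(1-\chi))$ over the integers inside one transition is $O(M)$. Hence the measure of $\mathcal A$ under the product of copies of $\mu$ is at least
\[
 e^{-C\delta(|\Delta|+N)}\prod_j\P\big(E_N(w_j,\eps)\big).
\]
The affine map \eqref{map} is triangular with diagonal $1-\delta$, because $b(n)$ involves only the $\tilde a_m$ with $m<n$. On $\mathcal A$ it has the form $a_n=(1-\delta)\tilde a_n+\delta b_n$ with $b_n=\kappa+O(\delta^3)\in[0,2\kappa]$. By Lemma \ref{density}(i), it reduces the measure by at most a factor $e^{-\omega(\delta)}$ per coordinate.
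\end{proof}

Apply the lemma with a constant $w$, with all $w_j$ equal to some $\zeta$, and with $\Delta=[1,T]$. For any $\eps'>0$ and all large even $T$, the resulting coefficients lie in $E_T((1-\delta)w,\eps')$. Consequently, if $|w-\zeta|\le\eps=\delta^4$ and $N\ge N_0(\delta)$ is even, then
\begin{align}
 (1-4\delta)L\big((1-\delta)w\big)&\le-\frac1N\log\P\big(E_N(\zeta,\eps)\big)+\omega(\delta),\label{finiteN}\\
 (1-4\delta)L\big((1-\delta)w\big)&\le L(\zeta)+\omega(\delta).\label{usc}
\end{align}
We have no convexity for $L$, but the following substitute is enough.

\begin{lemma}\label{convex}
There is a convex $\Psi:\C\to[0,\infty]$ such that $\Psi\le CL+C$ and $L((1-\delta)w)\le C\Psi(w)+C_\delta$ for $0<\delta<1$.
\end{lemma}

\begin{proof}
By (R1) and (R2) there is a convex $\Phi:\R\to[0,\infty]$, zero on $[0,2\kappa]$ and infinite outside $[\alpha,\beta]$, with two further properties. First, $\E e^{c\Phi(a_0)}<\infty$. Second, $p\ge c_\delta e^{-C\Phi}$ at all points $(1-\delta)t+\delta b$ with real $t\in[\alpha,\beta]$ and $b\in[0,2\kappa]$. To construct it, use the function from (R2), minus a constant, near each infinite endpoint, and $0$ on the rest of $[\alpha,\beta]$. Put
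\[
 \Psi(w)=\lim_{\eps\to0}\limsup_{N\to\infty}\ \inf\Big\{\frac1N\sum_{n=1}^N\Phi(a_n):a\in E_N(w,\eps)\Big\}.
\]
Conditions \eqref{cell1} and \eqref{cell2} define a convex set of pairs $(a,w)$, so $\Psi$ is convex. The exponential Chebyshev inequality gives $c\Psi\le L+C$.

Conversely, let $a\in E_N(w,\eps)$ with $N$ large. By \eqref{noise}, the vectors with coordinates $(1-\delta)a_n+\delta(\kappa+\xi_n)$, where $\xi\in\Xi$, belong to $E_N((1-\delta)w,\eps)$. They form a set of probability at least $(\delta\eta_0c_\delta)^N\exp(-C\sum\Phi(a_n))$.
\end{proof}

\subsection{Upper bound}
Let $K=\liminf-\frac1r\log P_+(r)$, which is finite by Section 2. We show that $\mathcal J\le K$. Fix a small $\delta$ and put $\eps=\delta^4$. We first extract a limiting profile from the event of positivity, then bound its cost, and finally smooth it.

\subsubsection{The profile}
For $S\ge2$ and large $r$, Doob's inequality for $\exp(\pm c\eps Sr\sum(-1)^n(a_n-\E a_n)/n)$ and summation by parts show that
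\begin{equation}\label{far}
 \sup_{|x|\le r}\Big|\sum_{|n|>Sr}\frac{(-1)^na_n}{x-n}\Big|\le\frac\eps4
\end{equation}
except with probability $Ce^{-c\eps^2Sr}$. Choose $S$, and then $A$, so that both \eqref{far} and $\sum_{|n|\le Sr}|a_n|\le Ar$ hold except with probability $e^{-(K+1)r}$.

Let $U_r=\frac1r\sum_{|n|\le Sr}(-1)^na_n\delta_{n/r}$. Its positive and negative parts $(U_r^+,U_r^-)$ then range over a weakly compact metrizable set. Cover this set by finitely many small balls, and let their radius tend to zero. We obtain measures $U^\pm$, a sequence $r\to\infty$, and events $\Omega_r$ with
\[
 \P(\Omega_r)\ge e^{-Kr-o(r)}
\]
on which $f>0$ in $(-r,r)$, \eqref{far} holds, and $U_r^\pm\to U^\pm$ weakly, uniformly over $\Omega_r$. Put $U=U^+-U^-$.

We claim that on $(-1,1)$ the distribution $U+iHU$ is a locally integrable function. For $\phi\in C_c^\infty(-1,1)$ the Fourier transform gives, uniformly in $n$,
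\begin{align*}
 \int\phi(x/r)\sinc(x-n)\,dx&=\phi(n/r)+o(1),\\
 \int\phi(x/r)\,2e^{i\pi x}\sinc(x-n)\,dx&=(-1)^n(\phi-iH\phi)(n/r)+o(1).
\end{align*}
Pick one outcome in each $\Omega_r$, and let $f^S$ be the sum of the terms of $f$ with $|n|\le Sr$. Since $f^S\ge-\eps$ on $(-r,r)$, the first formula shows that $f^S(rs)$ is bounded in $L^1_{\mathrm{loc}}(-1,1)$. The second shows that $2e^{i\pi rs}f^S(rs)\to U+iHU$ as distributions on $(-1,1)$. So $\phi\cdot(U+iHU)$ is a finite measure. Its Fourier transform decays rapidly on a half-line, because that of $U+iHU$ is bounded and vanishes there. The theorem of F.~and M.~Riesz \cite{Ko} says that a measure on the circle whose negative Fourier coefficients vanish is absolutely continuous. It applies after we periodize and subtract a smooth function, and the claim follows.

Denote the function by $w=u+iv$. Then $u$ is the density of $U$ on $(-1,1)$, and $v$ agrees almost everywhere with the principal value Hilbert transform of $U$.

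\subsubsection{The cost of the profile}
For $s\in(-1,1)$ and an integer $m$, let $\Gamma$ be an interval $[2j/m,2(j+1)/m]$ containing $s$. Let $Z$ be the atomic part of $U^++U^-$. For almost every $s$, both
\begin{equation}\label{blow}
 \frac1{|\Gamma|}\Big(\int_\Gamma|u-u(s)|+Z(\Gamma)\Big)
 \quad\text{and}\quad
 \sup_t\Big|\frac1\pi\int_{\R\setminus\Gamma}\frac{dU(t')-u(s)\,dt'}{t-t'}-v(s)\Big|
\end{equation}
tend to $0$ as $m\to\infty$. Here $t$ ranges over the points of $\Gamma$ at distance at least $\eps|\Gamma|/2$ from its ends, and the integral is a principal value at infinity. The first assertion is Lebesgue's differentiation theorem. For the second, note that the kernel differs from the truncated Hilbert kernel $\mathbf 1_{\{|t'-s|>|\Gamma|\}}/(s-t')$ by at most $C_\eps|\Gamma|/(|\Gamma|^2+(t'-s)^2)$. This difference is negligible at Lebesgue points.

Call $s$ \emph{$m$-good} if both quantities in \eqref{blow} are at most $c\eps^2$, with $c$ small. Put $N=2\lfloor r/m\rfloor$. If $s\in\Gamma$ is $m$-good and $r$ is large, then on $\Omega_r$
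\begin{equation}\label{inblock}
 (a_{jN+1},\dots,a_{jN+N})\in E_N(w(s),\eps).
\end{equation}
Indeed, the masses that $U_r$ and $U$ give to a subinterval of the rescaled block differ by at most $CZ(\Gamma)+o(1)$, which yields \eqref{cell1}. Next, since $\pi\cot\pi x=\sum_n(x-n)^{-1}$, the difference between $f$ and the translate of the function in \eqref{cell2} is
\[
 \sin\pi x\,\Big(\frac1\pi\sum_{n\notin(jN,jN+N]}\frac{(-1)^na_n-u(s)}{x-n}-v(s)\Big).
\]
By \eqref{far} and \eqref{blow}, for the relevant $x$ this has modulus at most $\eps/4+c\eps^2+CZ(\Gamma)/(\eps|\Gamma|)+o(1)<\eps$. As $f>0$, we get \eqref{cell2}.

Fix $0<\sigma<1$, and define
\[
 \mathcal I_\sigma=\sup_\lambda\Big(\int\lambda\,dU-\int\Lambda(\lambda(s))\,ds\Big).
\]
The supremum is over $\lambda\in C_c(\{|s|>\sigma\})$ with values in the interior of $\{\Lambda<\infty\}$. For such $\lambda$ we have $\int\lambda\,dU_r\ge\int\lambda\,dU-o(1)$ on $\Omega_r$. By the exponential Chebyshev inequality, this has probability at most $\exp(-r(\int\lambda\,dU-\int\Lambda(\lambda))+o(r))$.

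In each $\Gamma\subset(-\sigma,\sigma)$ that contains $m$-good points, choose one. The events \eqref{inblock} and the event just considered involve disjoint sets of coefficients. We multiply their probabilities, use \eqref{finiteN}, and take the supremum over $\lambda$ and over the chosen points. Letting $m\to\infty$, Fatou's lemma gives
\begin{equation}\label{cost}
 (1-4\delta)\int_{-\sigma}^\sigma L\big((1-\delta)w\big)\,ds+\mathcal I_\sigma\le K+\omega(\delta).
\end{equation}
In particular, $L((1-\delta)w)\in L^1_{\mathrm{loc}}(-1,1)$.

\subsubsection{Smoothing}
Let $\phi_k$ be standard even mollifiers, and put $u_k=U*\phi_k$ and $w_k=u_k+iHu_k$. Fix $\sigma'\in(\sigma,1)$. On $[-\sigma',\sigma']$ we have $w_k=w*\phi_k\to w$ almost everywhere. So by \eqref{usc},
\[
 (1-4\delta)\limsup_kL\big((1-\delta)^2w_k\big)\le L\big((1-\delta)w\big)+\omega(\delta)\quad\text{a.e.}
\]
By Lemma \ref{convex} and Jensen's inequality,
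\[
 L\big((1-\delta)^2w_k\big)\le C\,L\big((1-\delta)w\big)*\phi_k+C_\delta .
\]
The right side converges in $L^1(-\sigma',\sigma')$, so the bound on the upper limit also holds for the integrals over $(-\sigma',\sigma')$.

If $\lambda$ is as above and supported in $|s|>\sigma'$, and $k$ is large depending only on $\sigma'-\sigma$, the convexity of $\Lambda$ gives
\[
 \int\big(\lambda u_k-\Lambda(\lambda)\big)\,ds\le\int\lambda*\phi_k\,dU-\int\Lambda(\lambda*\phi_k)\,ds\le\mathcal I_\sigma .
\]
Taking the supremum over $\lambda$, we get $\int_{|s|>\sigma'}I(u_k)\le\mathcal I_\sigma$. The same holds for $(1-\delta)^2u_k$, since $I$ is convex and $I(0)=0$.

Now use $s\mapsto(1-\delta)^2u_k(\sigma's)$ in \eqref{formula}, and recall that $H$ commutes with dilations. Let $k\to\infty$ and then $\sigma'\downarrow\sigma$. By \eqref{cost},
\[
 (1-4\delta)^2\sigma\mathcal J\le K+\omega(\delta).
\]
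Letting $\sigma\to1$ and $\delta\to0$ gives $\mathcal J\le K$.

\subsection{Lower bound}
Let $u\in C_c^\infty(\R)$ have finite cost in \eqref{formula}, and put $w=u+iHu$. Fix $\sigma<1$, a small $\delta$, and $\eps=\delta^4$.

\subsubsection{The middle terms}
Split $[-1,1]$ into finitely many intervals on which $w$ oscillates by at most $\eps/2$. On each, pick a value $\zeta$ of $w$ such that $L(\zeta)$ is at most the mean of $L(w)$ there. Fix a large even $N$ such that $\P(E_N(\zeta,\eps))\ge e^{-N(L(\zeta)+\eps)}$ for all these values. For large $r$, Lemma \ref{glue} applies to $\Delta=[-r,r]$ and the function $w(x/r)$, with the $w_j$ taken among the values $\zeta$. So \eqref{glued} holds for $|x|\le\sigma r$ with probability at least
\[
 \exp\Big(-\frac r{1-4\delta}\int_{-1}^1L(w)\,ds-\omega(\delta)r-o(r)\Big).
\]

\subsubsection{The tail}
The sum $\sum_n(u(n/r)-u(x/r))/(x-n)$ is a Riemann sum for $\pi Hu(x/r)$. Hence, uniformly for $|x|\le r$,
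\[
 \frac{\sin\pi x}\pi\sum_{n\in\Z}\frac{u(n/r)}{x-n}=u(x/r)\cos\pi x+Hu(x/r)\sin\pi x+o(1).
\]
It follows that $f(x)$ differs from the left side of \eqref{glued} by
\[
 \frac{\sin\pi x}\pi\sum_{|n|>r}\frac{(-1)^na_n-(1-\delta)u(n/r)}{x-n}+o(1).
\]
By Lemma \ref{tail}, this has modulus at most $\delta\kappa/4$ for $|x|\le\sigma r$ with probability at least $\exp(-r\int_{|s|>1}I(u)-o(r))$. The two events are independent, and together they give $f>0$ on $[-\sigma r,\sigma r]$. Letting $\delta\to0$ and $\sigma\to1$, we obtain $\limsup-\frac1r\log P_+(r)\le\mathcal J$. Theorem \ref{light} is proved.

\section{Proof of Theorem \ref{example}}

Our coefficients will be close to $1$ with a small probability $q$, and otherwise tiny and spread over many scales. A function close to $\sin^2(\pi x/2)$ can absorb the tiny coefficients at its double zeros, and its entropy is about $\frac12\log(1/q)$. We show that all configurations this cheap have a nonzero amplitude at frequency $\pi$, taken from a finite set. Bounded coefficients cannot sustain such an amplitude along an interval at the same price. In this section, constants do not depend on $q$.

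\subsection{Nonnegative functions of type $\pi$}
Let $\mathcal B$ be the set of entire functions of exponential type at most $\pi$ that are bounded and nonnegative on $\R$. If $g\in\mathcal B$ and $M=\sup_\R g$, Bernstein's inequality for $g-M/2$ gives $|g''|\le\pi^2M/2$. Comparing $g$ with its piecewise linear interpolant, we get $M\le\sup_\Z g+\pi^2M/16$, so that
\begin{equation}\label{three}
 \sup_\R g\le3\sup_\Z g .
\end{equation}
We also use the Cartwright--Levinson theorem \cite[Lecture 17]{Le}. If a nonzero entire function has exponential type exactly $\sigma$, and is real and bounded on $\R$, then its zeros have density $\sigma/\pi$ in each of the half-planes $\pm\Re z>0$.

\begin{lemma}\label{return}
There are an integer $\ell$ and $\gamma\in(0,1)$ such that $\max_{1\le n\le\ell}g(n)>\gamma g(0)$ whenever $g\in\mathcal B$ and $g(0)=\sup_\Z g>0$.
\end{lemma}

\begin{proof}
Otherwise, \eqref{three} and compactness give $g\in\mathcal B$ with $g(0)=1$ and $g(n)=0$ for all $n\ge1$. These zeros are multiple, so their density is at least $2$. This is impossible.
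\end{proof}

\begin{lemma}\label{periodic}
There is an even polynomial $\Pi$, with $\Pi(0)=1$, that has the following property. Let $Q$ be a shift invariant law on $\mathcal B\setminus\{0\}$ such that $g(\Z)\subset\{0,1\}$ almost surely and $Q(g(0)=1)\le\frac12$. Then, almost surely, $\Pi(g(z)/\sin\pi z)\to0$ as $y\to+\infty$, uniformly in $x$.
\end{lemma}

\begin{proof}
By the ergodic theorem, the integers at which $g$ vanishes have a density, with expectation at least $\frac12$. These zeros are multiple, so the density is at most $\frac12$. Thus it equals $\frac12$ almost surely, $g$ has type exactly $\pi$, and the zeros left after removing these double zeros have density $0$. By stationarity there are no such zeros. Hence $g=\phi^2$, where $\phi$ is a real entire function of type at most $\pi/2$, with $|\phi|\le\sqrt3$ on $\R$ and $\phi(\Z)\subset\{0,\pm1\}$.

There are only finitely many such $\phi$. Indeed, for some $m$, the values at $m$ consecutive integers determine the next value on either side. If not, a limit of differences would be a nonzero bounded function of type at most $\pi/2$ vanishing on a half-line of integers, contrary to the Cartwright--Levinson theorem. By the same theorem, the values on $\Z$ determine $\phi$.

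This finite set of functions is shift invariant, so its members are periodic. Thus $g$ belongs to a fixed finite set of trigonometric polynomials with top frequency $\pi$. For each of them, $g(z)/\sin\pi z$ has a nonzero limit as $y\to+\infty$. Choose $\Pi$ to vanish at these limits.
\end{proof}

\subsection{An obstruction}

\begin{lemma}\label{jensen}
There are constants $q_0,C_0,C_1$ with the following property. Let $q\le q_0$ and $\lambda=\log(1/q)$. Let $\mu$ be a regular law on $[-2,2]$ with $\E a_0^2\le2q$ and $\theta_+(\mu)\le\lambda$. Then the limit $Q$ in Lemma \ref{limit} is carried by the compact set $\mathcal B_0=\{g\in\mathcal B:\sup_\R g\le C_0\}$, and
\begin{equation}\label{obstruction}
 \E_Q\int_0^1\log^-\Big|\Pi\Big(\frac{g(x+iy)}{\sin\pi(x+iy)}\Big)\Big|\,dx\le C_1\qquad(y\ge1).
\end{equation}
\end{lemma}

\begin{proof}
Taking $z=-\frac12$ in \eqref{bounded} gives $f(X-\frac12)+f(X+\frac12)\le C$. Under $\P_r$ both terms are positive, so \eqref{bounded} yields $|f(X+z)|\le C(1+|z|)e^{\pi|y|}$ for every $X$. This proves the first assertion.

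Let $F=f/\sin\pi z$. Choose $\eta\in(0,1)$ such that $|\Pi|\ge\frac12$ on the disc of radius $\eta$ about $0$. Put $S=100/\eta$ and $z_0=iSr$. Then $F(z_0)=\sum c_na_n$, where $|c_n|\le1/(Sr)$ and $\sum|c_n|^2\le C/(Sr)$. Also $\E F(z_0)=\E a_0/\sin\pi z_0\to0$. Let $Y$ be the real or imaginary part of $\pm(F(z_0)-\E F(z_0))$. Each summand of $\lambda SrY/8$ is bounded by $\lambda/2$, so
\[
 \log\E e^{\lambda SrY/8}\le Ce^{\lambda/2}q\lambda^2Sr\le CSr .
\]
For small $q$ and large $r$ it follows that
\[
 \P(|F(z_0)|>\eta)\le4e^{-Sr(\lambda\eta/16-C)}\le4e^{-3\lambda r}=o(P_+(r)).
\]

Suppose that $|F(z_0)|\le\eta$. Let $\varpi$ be the harmonic measure at $z_0$ of the half-plane above height $y\ge1$. In that half-plane $|\Im F|\le C$, because the coefficients are bounded. By the $L^2$ identity for conjugate functions, $F$ belongs to the Hardy space $H^2(\varpi)$ and $\int|F-F(z_0)|^2d\varpi\le C$. Hence $\int\log^+|\Pi(F)|\,d\varpi\le C$. On the other hand, Jensen's inequality gives
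\[
 \int\log|\Pi(F)|\,d\varpi\ge\log|\Pi(F(z_0))|\ge-\log2.
\]
For large $r$, the density of $\varpi$ is at least $c/r$ where $|x|\le r$. Therefore
\[
 \frac1r\int_{-r}^r\log^-|\Pi(F(x+iy))|\,dx\le C .
\]
Now $F(X+z)=\pm f(X+z)/\sin\pi z$, and $\Pi$ is even. The integral in \eqref{obstruction} is a nonnegative lower semicontinuous function of $g$, so the bound passes to the limit.
\end{proof}

\subsection{The example}
Given a small $q$, let $\lambda=\log(1/q)$ and $k=\lceil e^{\lambda^2}\rceil$. Put $t_i=\tau\gamma^i$ for $1\le i\le k$, where $\tau\le q$ is much smaller than $\gamma^k/k^2$. Let $\rho$ be a smooth even probability density, positive exactly on $(-2,2)$ and decreasing on $(0,2)$. Let $\rho_j$ be its rescaling to $(-1/j,1/j)$. Define
\[
 \nu=q\delta_1+\frac{1-q}k\sum_{i=1}^k\delta_{t_i},\qquad
 \mu_j=\Big(1-\frac1j\Big)\nu*\rho_j+\frac1j\,\rho .
\]
For large $j$, the law $\mu_j$ is regular and supported in $[-2,2]$. Its second moment is at most $2q$, and it gives mass $1/(2j)$ to the negative axis.

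\subsubsection{The entropy}
We claim that, with an absolute constant $C_2$,
\begin{equation}\label{cheap}
 h_{\mu_j}(0)\le\lambda/2+C_2\qquad\text{for all large }j .
\end{equation}
For $n\ge1$, let $a_n=b_n+\xi_n$. Here $b_n=1$ for odd $n$, while along the even $n$ the $b_n$ run through independent uniform permutations of $t_1,\dots,t_k$. The $|\xi_n|$ are independent moduli of samples from $\rho_j$. Their signs are chosen one at a time so as to keep the partial sums of $(-1)^n\xi_n$ in $[-1/j,1/j]$. Let $\bar t$ be the mean of the $t_i$, and put
\[
 g_0(x)=\bar t+(1-\bar t)\sin^2\frac{\pi x}2,\qquad
 g(x)=g_0(x)+\sum_{n\ge1}\big(a_n-g_0(n)\big)\sinc(x-n).
\]
By \eqref{parts} and Bernstein's inequality, the series and its derivative are $O(k\tau)$ on $\R$ when $j$ is large. So for even $n$ and $|x-n|\le1$,
\[
 g(x)\ge g(n)+\tfrac12(x-n)^2-Ck\tau|x-n|\ge\tfrac12\tau\gamma^k-Ck^2\tau^2>0 .
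\]
When $2k$ divides $N$, the law of $(a_1,\dots,a_N)$ is at most $(Cq^{-1/2})^N\mu_j^{\otimes N}$, because $k^k/k!\le e^k$. Shift $g$ by a uniform integer in $[1,N]$, and take a weak limit as $N\to\infty$. The limit belongs to $\mathcal S$. As at the end of the proof of Lemma \ref{limit}, its entropy is at most $\lambda/2+C_2$. This proves \eqref{cheap}.

\subsubsection{The exponent}
We claim that for some $q$ there are infinitely many $j$ with
\begin{equation}\label{dear}
 \theta_+(\mu_j)>\lambda/2+C_2 .
\end{equation}
Suppose not. For each small $q$ and all large $j$, Lemmas \ref{limit} and \ref{jensen} then give shift invariant laws on $\mathcal B_0$ that satisfy \eqref{obstruction} and have $\Ent_{\mu_j}\le\lambda/2+C_2$. Let $Q^q$ be a weak limit of these laws as $j\to\infty$. By lower semicontinuity, it satisfies \eqref{obstruction} and $\Ent_\nu(Q^q)\le\lambda/2+C_2$. In particular $g(\Z)\subset\{1,t_1,\dots,t_k\}$ almost surely, and \eqref{ent} gives
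\[
 Q^q\big(g(0)=1\big)\le\tfrac12+O(1/\lambda).
\]

By Poincar\'e recurrence, the largest value of $g$ on $\Z$ is attained arbitrarily far to the left. Every other value is at most $\gamma$ times as large. So by Lemma \ref{return}, the largest value occurs among any $\ell$ consecutive integers. Thus either $g(n)=1$ for some $1\le n\le\ell$, or two of $g(1),\dots,g(2\ell)$ equal the same $t_i$. The second event has $\nu^{\otimes2\ell}$-probability at most $2\ell^2/k$. By \eqref{ent} and the choice of $k$, its $Q^q$-probability is $O(1/\lambda)$.

A weak limit of $Q^q$ as $q\to0$ therefore satisfies the hypotheses of Lemma \ref{periodic}. It also satisfies \eqref{obstruction}. But by Lemma \ref{periodic}, the left side of \eqref{obstruction} tends to infinity with $y$. This contradiction proves the claim.

Take $\mu=\mu_j$ satisfying \eqref{cheap} and \eqref{dear}, with $\log(2j)>\lambda/2+C_2$. The probability that $f<0$ on $(-r,r)$ is at most $(2j)^{-(2r-1)}$. Hence
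\[
 \theta(\mu)>\lambda/2+C_2\ge h_\mu(0).
\]
Finally, move an arbitrarily small amount of mass within the negative axis, so as to obtain a regular law $\mu'$ with density $ce^{-\sqrt{|t|}}$ near $-\infty$. The number $h_\mu(0)$ depends only on the restriction of $\mu$ to $[0,\infty)$. So Theorem \ref{heavy} gives $\theta_+(\mu')=h_\mu(0)$. The mass of the negative axis is unchanged, and therefore $\theta(\mu')=\theta_+(\mu')$. This completes the proof of Theorem \ref{example}.

\end{document}
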